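# The Optimal Competitive Ratio of Arrival-Time Incentive Compatible Secretary Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Gupta introduced random-order weighted bipartite matching in which every arrival position must be served with the same probability. They obtained competitive ratios between 0.023 and 0.162 and asked for the optimal ratio. We show that it is $1-1/\sqrt2\approx0.293$, and we determine the exact worst-case ratio for every number of users. With many servers and many users one can do strictly better, reaching 0.327. The unconstrained ratio $1/e$ is attained in the limit if and only if the number of servers per user tends to infinity. We also determine the asymptotic worst-case ratio under relaxed timing constraints. Finally, on graphs with forbidden edges, where equal service rules out a constant ratio, we give a constant-competitive algorithm under which no user gains by delaying.

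## 1. Introduction

### Model

There is a set $L$ of $m$ servers and a set of $n$ users. Every server–user pair is an edge with a nonnegative weight. The algorithm knows $L$ and $n$. The users arrive in uniformly random order $v_1,\dots,v_n$. Each reveals its weights and must at once be assigned to a free server or rejected. An algorithm has *ratio* $c$ if its expected weight is at least $c\cdot\mathrm{OPT}$ on every instance.

The *service profile* on an instance is the vector $s_t=\Pr[v_t\text{ is assigned}]$. Following [CG26], an algorithm is *arrival-time incentive compatible* (IC) if $s_1=\dots=s_n$ on every instance. Let $c(m,n)$ be the supremum of the ratios of IC algorithms. These algorithms may use the numerical weights and unlimited computation.

Call an algorithm *strongly IC* if, on every instance and for every server $u$, the probability that $v_t$ is assigned to $u$ does not depend on $t$. This also removes timing incentives for users who care which server they get.

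### Previous results

Without the IC constraint, the optimal ratio tends to $1/e$ (Kesselheim, Radke, Tönnis and Vöcking [KRTV13]). Their algorithm rejects the first $n/e$ users. The recent optimal matroid secretary algorithms [ABH+26] do not address IC either.

For one server, Buchbinder, Jain and Singh [BJS14] showed that the best comparison-based IC rule selects the best user with probability tending to $1-1/\sqrt2$.

For matching, the best bounds I know of are those of Chakraborty and Gupta [CG26]. When $n=km$ for an integer $k$, they prove $c(m,n)\ge c_k-O(m^{-1/2})$, where $c_1\approx0.162$, $c_2\approx0.041$ and $c_k\to0.023$. For 0/1 weights their bound tends to $0.071$. They show that forbidden edges force a ratio of at most $1/n$. Their first open problem is to close the gap to $1-1/\sqrt2$. Their second is to characterize the tradeoff under approximate IC.

### New results

Let $j$ be the least positive integer with $2j^2>n(n-1)$, and put
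$$N=2j-1,\qquad q_n=\frac1n\sum_{t=1}^n\frac{\min\{t,\,N-t+1\}}{N}.$$
Lemma 1 below shows that $N\ge n$, that $q_n\ge1-1/\sqrt2$, and that $q_n\to1-1/\sqrt2$.

**Theorem 1 (the optimal ratio).** For all $m,n\ge1$ there is a polynomial-time IC algorithm with ratio $q_n$. Moreover $c(1,n)=q_n$. Hence
$$\min_m c(m,n)=q_n\quad\text{for every }n,\qquad \inf_{m,n}c(m,n)=1-\frac1{\sqrt2}.$$
For each $m\le N$, and so for each $m\le n$, the algorithm is strongly IC, and no strongly IC algorithm has a larger ratio.

The guarantees of [CG26] concern $m\to\infty$. In that regime the answer is neither $1-1/\sqrt2$ nor, in general, $1/e$.

**Theorem 2 (large markets).**

(a) For all $m,n$, we have $c(m,n)\ge0.3276-15\min\{m,n\}^{-1/3}$. The algorithm is exactly IC and runs in expected polynomial time.

(b) If $m\le n$ and $n$ is sufficiently large, then $c(m,n)\le0.3653<1/e$.

(c) Along any sequence with $n\to\infty$, we have $c(m,n)\to1/e$ if and only if $m/n\to\infty$.

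A *timing rule* is a nonempty closed set $\mathcal T\subseteq\mathbb R_{\ge0}^n$ that is preserved by the maps $(s_t)\mapsto(\min\{\alpha s_t,\beta\})$ for all $\alpha,\beta\ge0$. Two examples are:

- *multiplicative $\varepsilon$-IC*: $s_t\ge(1-\varepsilon)s_{t'}$ for all $t,t'$;
- *no gain from delay*: $s_1\ge\dots\ge s_n$.

Let $c_{\mathcal T}(m,n)$ be the best ratio of algorithms whose profile always lies in $\mathcal T$. Define the single-server value
$$\Lambda(\mathcal T)=\max\Big\{\frac1n\sum_{t=1}^n\min\Big\{tp_t,\ 1-\sum_{i<t}p_i\Big\}\ :\ p\in\mathcal T,\ \sum_tp_t\le1\Big\}.$$
For both examples this is a linear program of the kind introduced in [BJS14].

**Theorem 3 (relaxed constraints).** For every timing rule,
$$\Lambda(\mathcal T)-15n^{-1/6}\le\inf_mc_{\mathcal T}(m,n)\le\Lambda(\mathcal T).$$

**Theorem 4 (forbidden edges).** On arbitrary weighted bipartite graphs, with feasible edges revealed on arrival, there is a polynomial-time algorithm with ratio $1/(7e)$ whose profile always satisfies $s_1\ge\dots\ge s_n$.

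The exact large-market constant remains open: for $n\ge m\to\infty$ the ratio lies between 0.3276 and 0.3653. The constant in Theorem 4 is not optimized.

### Approach

As in [KRTV13], we try to give each user its partner in an optimal matching of the users seen so far. IC forces us to make other assignments as well. The analysis in [CG26] treats these as an additional loss. We instead choose them to cancel the bias of the useful assignments, so that the set of free servers has a distribution that does not depend on the instance. Every server then behaves like the single server of [BJS14].

Fixing availability probabilities exactly, conditional on the set of arrivals, is an idea used by Ezra, Feldman, Gravin and Tang [EFGT22]. Exact distributional invariants are also central to [ABH+26]. The additional difficulty here is that a user can take only one server, while each position's service probability must be met exactly.

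## 2. Preliminaries

Write $S_t=\{v_1,\dots,v_t\}$. Given $S_t$, the user $v_t$ is uniform in $S_t$. Given $(S_t,v_t)$, the order of $S_{t-1}$ is uniform.

**Lemma 1.** Let $Q_n(p)=\frac1n\sum_t\min\{tp,1-(t-1)p\}$. Then $j\le n\le N$ and $q_n=Q_n(1/N)=\max_pQ_n(p)$. Also $q_n\ge1-1/\sqrt2$ and $q_n\to1-1/\sqrt2$.

*Proof.* The definition gives $n/2<j\le n$, so $N\ge n$. The function $nQ_n$ is concave. At $1/N$ its left slope is $j^2-\binom n2>0$ and its right slope is $(j-1)^2-\binom n2\le0$. So $1/N$ is a maximizer.

Comparing term by term gives $Q_n(y/n)\ge\int_0^1\min\{yx,1-yx\}\,dx$, with difference $O(1/n)$ uniformly for $y\in[0,1]$. At $y=1/\sqrt2$ the integral equals $1-1/\sqrt2$. Finally, $n/N\to1/\sqrt2$. ∎

We break ties by adding positive lexicographic infinitesimals to the weights, according to vertex labels that are independent of the arrival order. Let $M(S)$ be the resulting unique maximum-weight matching between $L$ and $S$. In a complete graph it has $\min\{m,|S|\}$ edges.

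**Lemma 2.** In any bipartite graph, let $v\in S$. Every server covered by $M(S-v)$ is covered by $M(S)$. Every user in $S-v$ covered by $M(S)$ is covered by $M(S-v)$.

*Proof.* A component of the symmetric difference that avoids $v$ could be switched in both matchings, contradicting uniqueness. So the difference is empty or is a path starting at $v$ with an edge of $M(S)$. This path enters each server by an edge of $M(S)$ and each further user by an edge of $M(S-v)$. ∎

### Reference matchings

At step $t$ our algorithms compute a *reference matching* $M_t$ between $L$ and $S_t$. It depends only on $S_t$ and possibly on new random coins. Unless stated otherwise, $M_t=M(S_t)$. Let $P_t$ be the set of servers it covers, and let $\ell_t$ be the partner of $v_t$, if there is one. Given $(S_t,M_t)$, each $u\in P_t$ equals $\ell_t$ with probability $1/t$.

Say that an algorithm has *acceptance probabilities* $(b_t)$ if, given any $(S_t,M_t,v_t)$ for which $\ell_t$ exists, it assigns $v_t$ to $\ell_t$ with probability at least $b_t$. Then
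$$\mathbb E[\mathrm{ALG}]\ge\sum_t b_t\,\frac{\mathbb E[w(M_t)]}{t}.\tag{1}$$
Restricting an optimal matching to $S_t$ shows that $\mathbb E[w(M(S_t))]\ge\frac tn\mathrm{OPT}$. So when $M_t=M(S_t)$, the ratio is at least $\frac1n\sum_tb_t$.

### Marking

Several of our algorithms *mark* servers and only ever assign marked servers. A server may be marked repeatedly. It is *fresh* at step $t$ if it was not marked at an earlier step. Fresh servers are therefore free.

**Lemma 3.** Suppose the marks at each step $i$ depend only on $(S_i,v_i)$ and that step's coins. Suppose also that, given $S_i$, each server is marked at step $i$ with probability exactly $h_i$. Then, given $S_{t-1}$ and any arrivals and coins from step $t$ onward, each server is fresh at step $t$ with probability
$$a_t=\prod_{i<t}(1-h_i).$$

*Proof.* Given $S_{t-1}$, later arrivals and coins are independent of the first $t-1$ steps. Condition further on $v_{t-1}$ and the coins of step $t-1$. With probability $1-h_{t-1}$ they leave the server unmarked at that step. For each such outcome, induction shows that it was fresh at step $t-1$ with probability $a_{t-1}$. ∎

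A *standard step* has parameters $h_t\le1$ and $\gamma_t\le\min\{1,th_t\}$.

1. **Offer.** If $\ell_t$ exists, then with probability $\gamma_t$ offer it and mark it. Let $E_t$ be the event that a fresh server is offered. On $E_t$, assign $v_t$ to $\ell_t$.
2. **Top-up.** Mark each server independently, with the probability that brings its total marking probability at this step, given $(S_t,M_t)$, up to $h_t$.

The top-up is possible because the offer marks each server with probability at most $\gamma_t/t\le h_t$. By Lemma 3,
$$\Pr[E_t\mid S_t,M_t,v_t]=\gamma_ta_t\quad\text{whenever }\ell_t\text{ exists}.\tag{2}$$

## 3. The algorithm for Theorem 1

By (1), it suffices to give an IC algorithm with acceptance probabilities
$$b_t=\frac{\min\{t,N-t+1\}}N.\tag{3}$$

### 3.1 Simulating a process that ignores the weights

Fix functions $\sigma_t:\{0,\dots,m\}\to[0,1]$ with $\sigma_t(0)=0$. The *blind process* starts from $F_1=L$. At step $t$, with $f_t=|F_t|$, it removes a uniformly random element of $F_t$ with probability $\sigma_t(f_t)$. Given its size, $F_t$ is a uniformly random subset of $L$.

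**Lemma 4.** There is an online algorithm that assigns $v_t$ to each server with probability exactly $\mathbb E[\sigma_t(f_t)]/m$ and has acceptance probabilities
$$\frac1m\,\mathbb E\big[\min\{f_t,\ t\sigma_t(f_t)\}\big].$$
The expectations refer to the blind process.

*Proof.* Let $F$ be the set of free servers at step $t$, and let $f=|F|$. If $f=0$, reject. Otherwise put $g=\sigma_t(f)/f$ and $d=\min\{g,1/t\}$, and proceed in two stages.

1. If $\ell_t$ exists and lies in $F$, assign $v_t$ to it with probability $td$.
2. If no assignment was made, choose at most one server, giving each $u\in F$ probability
$$\frac{g-d\,\mathbf 1[u\in P_t]}{1-d\,|P_t\cap F|},$$
and assign $v_t$ to it.

The numerators are nonnegative. They sum to $\sigma_t(f)-d|P_t\cap F|$, which is at most the denominator. If the denominator is zero, stage 2 is never reached.

We show by induction that, given $S_{t-1}$, the free set before step $t$ has the law of $F_t$. Assume this for $t$. Given $(S_t,v_t)$, the law of $F$ is then the same for every value of $v_t$. Hence $v_t$ is still uniform in $S_t$ given $(S_t,F)$.

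Under this conditioning, stage 1 uses each $u\in P_t\cap F$ with probability $d$, and stage 2 is reached with probability $1-d|P_t\cap F|$. So every $u\in F$ is used with probability exactly $g$. This is the transition of the blind process. It completes the induction and gives the stated assignment probabilities.

Finally, given $(S_t,v_t,f)$, the server $\ell_t$ is free with probability $f/m$. It is then taken in stage 1 with probability $\min\{1,t\sigma_t(f)/f\}$. ∎

### 3.2 The case $m\le N$

We would like to use each free server with probability $1/(N-t+1)$. These probabilities may sum to more than 1. To avoid this, we keep the number of free servers almost deterministic during an initial phase.

Put $\mu_t=m(N-t+1)/N$, and let $t_0$ be the first $t$ with $\mu_t\le t$. Since $\mu_j\le j$, we have $t_0\le n$. Draw $U$ uniformly from $\{0,\dots,N-1\}$ and set
$$\sigma_t(f)=\begin{cases}\left\lfloor\dfrac{tm+U}N\right\rfloor-\left\lfloor\dfrac{(t-1)m+U}N\right\rfloor,&t<t_0,\\[3mm] \dfrac f{N-t+1},&t\ge t_0.\end{cases}$$
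At values of $f$ that cannot occur, set $\sigma_t(f)=0$. We apply Lemma 4 for each $U$ and average over $U$.

For $t\le t_0$ we have $f_t=m-\lfloor((t-1)m+U)/N\rfloor$. This lies in $\{\lfloor\mu_t\rfloor,\lceil\mu_t\rceil\}$ and has mean $\mu_t$.

*Steps $t<t_0$.* Here $\mu_t>t$, so $f_t\ge t$. Also $\sigma_t\in\{0,1\}$ has mean $m/N$. Therefore $\mathbb E\min\{f_t,t\sigma_t\}=tm/N$. This equals $mb_t$, because $N-t+1\ge\mu_t>t$.

*Steps $t\ge t_0$.* We have $f_{t_0}\le\lceil\mu_{t_0}\rceil\le N-t_0+1$. The inequality $f_t\le N-t+1$ persists, since equality forces a removal. So $\sigma_t(f_t)\le1$. By linearity $\mathbb Ef_t=\mu_t$ throughout. Hence $\mathbb E\sigma_t(f_t)=m/N$, and
$$\mathbb E\min\{f_t,t\sigma_t(f_t)\}=\mu_t\min\Big\{1,\frac t{N-t+1}\Big\}=mb_t.$$

Thus (3) holds. Every position is assigned to every server with probability exactly $1/N$, so the algorithm is strongly IC.

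### 3.3 The case $m>N$

The case $n=1$ is trivial, so assume $n\ge2$. Since $m>n$, the partner $\ell_t$ always exists and $|P_t|=t$. By Lemma 2, $P_1\subseteq P_2\subseteq\cdots$. Put
$$h_t=\frac1{N-t+1},\qquad\gamma_t=\min\{1,th_t\},\qquad s=\frac jN,\qquad\varphi_t=\frac{s-b_t}{1-b_t}.$$
We have $b_t\le s<1$, so $0\le\varphi_t\le1$. We will serve every position with probability $s$.

Run standard steps with one addition. Before the top-up, independently choose a uniform *backup* $Y_t\in L\setminus P_t$ and mark it. The top-up is still possible, because $1/(m-t)\le h_t$ and offers mark only servers in $P_t$. Lemma 3 gives $a_t=(N-t+1)/N$. By (2), the event $E_t$ has probability $\gamma_ta_t=b_t$, which gives (3).

It remains to serve $v_t$ outside $E_t$ with total probability $\varphi_t(1-b_t)=s-b_t$. At $t=n$, if $E_n$ fails, assign any free server with probability $\varphi_n$. For $t<n$ we use the backup. We need two facts.

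**Fact A: $\varphi_t\le a_t$ for $t<n$.** This is equivalent to
$$(1-a_t)(1-b_t)\le1-s=\frac{j-1}N.$$
For $t\le j$ it follows from $1-a_t=(t-1)/N$. For $j<t<n$, the left side is $(t-1)^2/N^2\le(n-2)^2/N^2$. In that case $j\le n-1$, so
$$N(j-1)=2j^2-3j+1>n(n-1)-3(n-1)+1=(n-2)^2.$$

For the second fact, condition on the ordered history $H=(v_1,\dots,v_t)$ and define
$$\alpha=\Pr[\neg E_t\mid H],\qquad\beta=\Pr[\neg E_t\text{ and }Y_t\text{ is fresh}\mid H].$$

**Fact B: $\beta\ge a_t\alpha$.** Fix $u\notin P_t$. It lies outside every earlier $P_i$, so it was never offered. Even given $H$, it is therefore marked at each step $i<t$ independently with probability $h_i$. So it is fresh with probability $a_t$.

Given $H$, the offers, backups and individual top-ups are independent operations, each marking at most one server. If an operation marks $u$ with probability $p$ and $\ell_t$ with probability $p'$, it misses both with probability $1-p-p'\le(1-p)(1-p')$. Multiplying over all earlier operations gives
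$$\Pr[E_t\text{ and }u\text{ is fresh}\mid H]\le a_t\Pr[E_t\mid H].$$
Subtracting from $a_t$ and averaging over $u$ proves Fact B.

The same products compute $\alpha$ and $\beta$ exactly in polynomial time. When $E_t$ fails and $Y_t$ is fresh, assign $v_t$ to $Y_t$ with probability $\varphi_t\alpha/\beta$. By Facts A and B this is at most 1. These assignments do not affect the marks. The service probability is
$$b_t+\varphi_t\,\mathbb E[\alpha]=b_t+\varphi_t(1-b_t)=s.$$
This completes the algorithmic part of Theorem 1.

## 4. Upper bounds

Our upper bounds apply to algorithms that see numerical weights. We remove that information by a Ramsey argument in the style of [MSM85, CDFS19].

Fix a server $u$. A *plain* user has weight 1 to every server. A *heavy* user has a large weight to $u$ and weight 1 to the other servers. Heavy weights are distinct. The *pattern* of an arrival sequence records which positions are heavy and how their weights are ordered. An algorithm is *ordinal* if it sees only the pattern of the arrivals so far.

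**Lemma 5.** Let $A$ have ratio $c$. For each server $u$ there is an ordinal algorithm $A_u$ with the following properties on a uniformly random pattern with $d$ heavy users, for every $d$.

1. If $d\ge1$, it assigns the heaviest user to $u$ with probability at least $c$.
2. If $A$ obeys a timing rule, or is strongly IC, then so does $A_u$.
3. Until the first heavy arrival, it behaves as $A$ does on the all-plain instance.

*Proof.* By relabelling the users at random, we may assume that $A$ sees only weight vectors.

Fix an integer $K\ge2$. Each $d$-subset of $\{K,K^2,\dots\}$, used as the heavy weights, determines a finite table. The table lists the probability of each sequence of decisions on each pattern with $d$ heavy users. Colour the subset by this table, with entries rounded down to multiples of $1/K$. Ramsey's theorem, applied for $d=1,\dots,n$, gives an infinite set $W_K$ on which all these colourings are constant.

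Let $T_K$ be the combined table that uses the $d$ smallest members of $W_K$ for patterns with $d$ heavy users, $0\le d\le n$. Let $T$ be a subsequential limit of $T_K$ as $K\to\infty$.

Since $A$ is online, making all users after position $t$ plain does not change the law of its first $t$ decisions. Replacing the remaining heavy weights by the smallest members of $W_K$, in the same order, changes this law by $O_{m,n}(1/K)$. So under $T$, the law of the first $t$ decisions depends only on the pattern of the first $t$ arrivals. The conditional probabilities of $T$ therefore define an ordinal online algorithm $A_u$.

Property 3 holds by construction, and property 2 passes to the limit. For property 1, let $W$ be the largest weight. Every other edge weighs at most $W/K$. Hence under $T_K$ the heaviest edge is selected with probability at least $c-n/K$. ∎

### 4.1 The upper bounds in Theorems 1 and 3

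Take $d=n$, and let $p_t$ be the probability that $A_u$ assigns $v_t$ to $u$. Then $\sum_tp_t\le1$. We follow [BJS14].

The user $v_t$ is the heaviest so far with probability $1/t$, independently of earlier decisions. So the probability that it is heaviest so far and is assigned to $u$ is at most $\min\{p_t,(1-\sum_{i<t}p_i)/t\}$. Given that event, it is heaviest overall with probability $t/n$. Therefore
$$c\le\frac1n\sum_t\min\Big\{tp_t,\ 1-\sum_{i<t}p_i\Big\}.$$

If $m=1$, then $p$ is the service profile, so $c_{\mathcal T}(1,n)\le\Lambda(\mathcal T)$. If $A$ is IC with $m=1$, or strongly IC with any $m$, then $p$ is constant. Lemma 1 then gives $c\le q_n$. **This completes the proof of Theorem 1.** ∎

### 4.2 Additional servers do not make IC free

With many servers, one might hope to give unimportant servers to early users and run the $1/e$ rule on the important ones. We defeat this by hiding the important server for a random length of time. The construction is related to secretary problems with an unknown number of candidates [Ste81].

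Let $A$ be IC with ratio $c$, and put $\kappa=\min\{1,n/m\}$. On the all-plain instance, $A$ serves at least $c\min\{m,n\}$ users in expectation, spread evenly over the positions. So a uniformly random server is used in the first $t-1$ steps with probability at least $c\kappa(t-1)/n$.

Fix $\theta\in(0,1/e)$, and let $k=\lceil\theta n/(1-\theta)\rceil$ and $D=n+k$. Take $D$ distinct scores in uniformly random order. The first $k$ are phantoms, and score $k+t$ belongs to $v_t$. A user is heavy if its score exceeds all phantom scores. Heavy users are ordered by score.

Given the number of heavy users, the pattern is uniform. There is at least one heavy user with probability $n/D$. Choose $u$ uniformly and run $A_u$. By Lemma 5, it assigns the heaviest user to $u$ with probability at least $cn/D$.

The first heavy score has index $i>k$ with probability $k/(i(i-1))$. Given this, $u$ is still free with probability at most $1-c\kappa(i-k-1)/n$.

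If $u$ is assigned at that moment, the success probability is $i/D$. Otherwise, condition on the past. The later relative ranks are independent of it, so the continuation is a stopping rule for the classical secretary problem with $D$ candidates. It succeeds with probability at most the classical optimum $V_D=1/e+o(1)$. Hence
$$\frac{cn}D\le\sum_{i=k+1}^D\frac k{i(i-1)}\Big(1-c\kappa\,\frac{i-k-1}n\Big)\max\Big\{\frac iD,V_D\Big\}.$$

As $n\to\infty$, uniformly in $m$, this gives
$$\begin{aligned}c(1-\theta)&\le\int_\theta^1\frac\theta{x^2}\Big(1-c\kappa\,\frac{x-\theta}{1-\theta}\Big)\max\{x,1/e\}\,dx+o(1)\\&=\frac1e-\frac{c\kappa\theta\,(\ln(1/\theta)+e-3)}{e(1-\theta)}+o(1).\end{aligned}$$
Rearranging,
$$c(m,n)\le\Big[e(1-\theta)+\frac{\kappa\theta}{1-\theta}\big(\ln(1/\theta)+e-3\big)\Big]^{-1}+o(1).\tag{4}$$

For $\kappa=1$ and $\theta=1/50$, the bracket exceeds $2.7379$. This proves Theorem 2(b).

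If $\kappa\ge\kappa_0>0$, a sufficiently small $\theta$ makes the bracket exceed $e$ by a constant depending on $\kappa_0$. This proves the "only if" part of Theorem 2(c). Letting $\theta\to0$ in (4) also gives $c(m,n)\le1/e+o(1)$ for all $m$.

## 5. Large markets

In a large market, servers that are marked but unassigned form a reserve for later users. The rate of marking can then differ from the rate of service.

**Proposition 6.** Let $r=\min\{m,n\}$. Let $b_t,y_t\in[0,1]$ and $p_t\ge0$, and put $z_t=\sum_{i\le t}p_i$. Suppose that $z_n\le1$ and that, for all $t$,
$$b_t\le\min\{tp_t,\ 1-z_{t-1},\ y_t\},\qquad\frac r{mn}\sum_{i\le t}y_i\le z_t.\tag{5}$$
Then there is an expected-polynomial-time algorithm with ratio at least $\frac1n\sum_tb_t-15r^{-1/3}$ whose service profile is exactly a fixed multiple of $(y_t)$.

*Proof.* Put $\eta=3r^{-1/3}$. If $\eta\ge1$, serve nobody. Assume now that $\eta<1$.

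**Reference matchings.** Following [CG26], we limit the size of the reference matching. Let $M_t$ be the maximum-weight matching on $S_t$ with exactly $k_t=\lceil rt/n\rceil$ edges.

Fix an optimal matching with $r$ edges. The number $B$ of its users in $S_t$ is hypergeometric, with mean $\mu=rt/n$ and variance at most $\mu$. So
$$\mathbb E\min\{B,k_t\}\ge\mu-\tfrac12\mathbb E|B-\mu|\ge\mu-\tfrac12\sqrt\mu.$$
Keep a uniformly random set of $\min\{B,k_t\}$ of these edges, and extend it to $k_t$ edges. Each optimal edge is kept with the same probability. For $t\ge\eta n$ we have $\mu\ge\eta r\ge\eta^{-2}$, and hence
$$\mathbb E[w(M_t)]\ge(1-\eta)\frac tn\mathrm{OPT},\qquad\frac{k_t}t\le(1+\eta)\frac rn.\tag{6}$$

**The main algorithm.** At step 0, mark each server independently with probability $h_0=\eta$. Then run standard steps with
$$h_t=\frac{p_t}{1-z_{t-1}},\qquad\gamma_t=\frac{(1-\eta)b_t}{1-z_{t-1}}\,\mathbf 1[t\ge\eta n],$$
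where $0/0=0$. These parameters are valid by (5). Lemma 3 gives $a_t=(1-\eta)(1-z_{t-1})$ for $t\ge1$.

Put $\bar s_t=(1-\eta)y_tr/n$. By (2), (5) and (6),
$$\pi_t:=\Pr[E_t\mid S_t]=\gamma_ta_tk_t/t\le\bar s_t.$$
At step $t$, also draw an independent bit $\xi_t$ with mean
$$\varphi_t=\frac{\bar s_t-\pi_t}{1-\pi_t}\le\frac rn.$$

If $\xi_t=1$ and $E_t$ fails, we say that $v_t$ makes a *request*. The *reserve* is the set of unassigned servers marked before step $t$. A request is served from the reserve if the reserve is nonempty, and is *dropped* otherwise. Given $S_t$, the probability of $E_t$ or a request is exactly $\bar s_t$.

**Claim.** Given $S_{t-1}$, the reserve is empty at step $t$ with probability at most $\eta/3$.

Condition on $S_{t-1}$ throughout the proof of the claim. Let $Z$ be the number of servers marked before step $t$, minus the number of steps $1\le i<t$ at which $E_i$ or a request occurred. The reserve has size at least $Z$. By (5),
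$$\mathbb EZ=m(1-a_t)-\sum_{1\le i<t}\bar s_i\ge\eta m.$$

To bound the variance, give a server marked at step $i$ the *score* $\xi_i$ if it is offered at that step, and the score 1 otherwise. For $0\le i\le t$, let $X_i$ be the sum over servers of the score at the earliest step in $\{i,\dots,t-1\}$ at which the server is marked. A server not marked in these steps contributes 0. The indicator of "$E_i$ or a request" equals $\xi_i+(1-\xi_i)\mathbf 1[E_i]$. Therefore
$$Z=X_0-\sum_{1\le i<t}\xi_i.$$

Expose the steps backwards. Let $\mathcal G_i$ be generated by the arrivals and coins of steps $i,\dots,t-1$. By Lemma 3, given $\mathcal G_i$, each server is unmarked before step $i$ with probability $a_i$, where $a_0=1$. The servers that are marked before step $i$ contribute to $X_0$ an expected total of
$$m(1-a_i)-\sum_{1\le l<i}(1-\varphi_l)\pi_l,$$
which is deterministic. Thus $\mathbb E[X_0\mid\mathcal G_i]$ equals $a_iX_i$ plus a constant. Orthogonality of martingale differences gives
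$$\operatorname{Var}X_0=\sum_{i=0}^{t-1}a_i^2\,\mathbb E\big[\operatorname{Var}(X_i\mid\mathcal G_{i+1})\big].$$

Given $\mathcal G_{i+1}$, first compute $X_i$ while ignoring the offer at step $i$. This is a sum of $m$ independent indicators, each of variance at most $h_i$. The offer changes the sum by at most 1, and it occurs with probability at most $mh_i$. So
$$\operatorname{Var}(X_i\mid\mathcal G_{i+1})\le2mh_i+2mh_i.$$
Since $\sum_ia_ih_i\le1$, we get $\operatorname{Var}X_0\le4m$. Also $\operatorname{Var}\sum_i\xi_i\le r\le m$. Hence $\operatorname{Var}Z\le9m$, and Chebyshev's inequality gives
$$\Pr[Z\le0]\le\frac9{\eta^2m}\le\frac\eta3.$$
This proves the claim.

**Making the profile exact.** Define
$$\delta_t(S)=\Pr[\text{a request is dropped at step }t\mid S_t=S,\ \xi_t=1].$$
The claim gives $\delta_t(S)\le\eta/3$. Given $S_t$, the main algorithm serves $v_t$ with probability $\bar s_t-\varphi_t\delta_t(S_t)$.

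Run the main algorithm with probability $1-\eta$. With probability $\eta$, run the following correction instead. Choose $r$ of the $n$ positions uniformly at random. At a chosen position $t$, assign any free server with probability
$$\frac{(1-\eta)n\varphi_t}{r}\cdot\frac{\delta_t(S_t)}\eta\le\frac13.$$
A free server exists because $r\le m$. The terms involving $\delta_t$ cancel, so the mixture serves position $t$ with probability exactly $(1-\eta)\bar s_t$.

By (1), (2) and (6), its ratio is at least
$$\frac{(1-\eta)^4}n\sum_{t\ge\eta n}b_t\ \ge\ \frac1n\sum_tb_t-5\eta.$$

**Running time.** We can flip a coin of bias $\delta_t(S_t)$ by simulating the main algorithm on a random order of $S_t$ with $\xi_t=1$. Huber's Bernoulli factory [Hub16] turns coins of unknown bias $\delta$ into one coin of bias exactly $C\delta$, provided $C>1$ and $C\delta\le1-\epsilon$. It uses at most $9.5C/\epsilon$ flips in expectation. We apply it with $C=1/\eta$ and $\epsilon=1/2$, and then thin by the known factor $(1-\eta)n\varphi_t/r\le1$. ∎

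### Proof of Theorem 2(a)

Let $y=6/11$ and $\tau=\sqrt e/3$. Define functions $z$ and $b$ on $[0,1]$ as follows.

| range | $z(x)$ | $b(x)$ |
|---|---|---|
| $0\le x\le1/3$ | $yx$ | $yx$ |
| $1/3<x\le\tau$ | $y/3+y\ln(3x)$ | $y$ |
| $\tau<x\le1$ | $1-y\tau/x$ | $y\tau/x$ |

The function $z$ is increasing. It is continuous because $z(\tau)=5y/6=1-y$. On each piece $b(x)=xz'(x)$, and everywhere $b\le\min\{y,1-z\}$.

Also $z(x)\ge yx$. Up to $\tau$ this follows from $z'\ge y$. On $[\tau,1]$ it follows from concavity and $y(1+\tau)<1$.

Set $y_t=y$, $z_t=z(t/n)$ and $b_t=n\int_{(t-1)/n}^{t/n}b(x)\,dx$. These satisfy (5), and
$$\frac1n\sum_tb_t=\int_0^1b=\frac6{11}\Big[\frac{\sqrt e}3\Big(\frac12+\ln3\Big)-\frac5{18}\Big]=0.32769\ldots$$
Proposition 6 gives the result. ∎

### Proof of Theorem 2(c)

It remains to prove the lower bound when $\kappa=n/m\to0$. Let $\tau=\lceil n/e\rceil$, and take $y_t=1$ and $p_1=\kappa$. For $t>\tau$ take
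$$p_t=\frac{(1-\kappa)\tau}{t(t-1)},\qquad b_t=\frac{(1-\kappa)\tau}{t-1}.$$
All other $p_t$ and $b_t$ are zero. For $t>\tau$ we have $b_t=tp_t=1-z_{t-1}$. Also $z_t\ge\kappa\ge t/m$ for all $t\ge1$. So (5) holds, and $\frac1n\sum_tb_t\to1/e$. ∎

## 6. Proof of Theorem 3

The upper bound was proved in Section 4.1. For the lower bound, let $p$ attain $\Lambda(\mathcal T)$. Put $z_t=\sum_{i\le t}p_i$ and $b_t=\min\{tp_t,1-z_{t-1}\}$.

If $m\ge\sqrt n$, apply Proposition 6 with $y_t=\min\{1,np_t\}$. Condition (5) holds, the profile lies in $\mathcal T$, and the loss is at most $15n^{-1/6}$.

If $m<\sqrt n$, put
$$\eta=n^{-1/4},\qquad p'_t=(1-\eta)\min\Big\{p_t,\frac1{\eta n}\Big\},\qquad z'_t=\sum_{i\le t}p'_i.$$
Then $h_t:=p'_t/(1-z'_{t-1})\le1/(\eta^2n)<1/m$. Apply Lemma 4 with $\sigma_t(f)=fh_t$. Here $\mathbb Ef_t=m(1-z'_{t-1})$, so the profile is $(mp'_t)\in\mathcal T$.

The acceptance probabilities are $\min\{tp'_t,1-z'_{t-1}\}$. For $t\ge\eta n$ these are at least $(1-\eta)b_t$. The loss is therefore at most $2\eta\le15n^{-1/6}$. ∎

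## 7. Proof of Theorem 4

With forbidden edges, we cannot serve early users on arbitrary servers. We instead mix the $1/e$ algorithm with two algorithms whose only purpose is to serve early users often enough.

The case $n=1$ is trivial. For $n\ge2$, the classical secretary bound gives $\tau\in\{1,\dots,n-1\}$ with
$$\frac\tau n\sum_{t>\tau}\frac1{t-1}\ge\frac1e.$$

Let *Greedy* assign each user to its first free feasible server in a fixed order of $L$. Let $g_t$ be its expected size after $t$ arrivals, and let $\Delta_t=g_t-g_{t-1}$. By induction over the arrivals, deleting $v_1$ can only enlarge Greedy's free set at each later step. Hence $\Delta_{t+1}\le\Delta_t$.

Consider three algorithms. The first two serve only positions $t\le\tau$, and the third serves only positions $t>\tau$.

**$A_1$** simulates Greedy and carries out its assignment at step $t$ with probability $(\tau-t)/\tau$. It serves position $t$ with probability $(\tau-t)\Delta_t/\tau$.

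**$A_2$** runs standard steps with $h_t=1/(2\tau-t+1)$ and $\gamma_t=th_t$. Its reference matching is Greedy's output on a new random order of $S_t$. Here $\gamma_ta_t=t/(2\tau)$, and $\ell_t$ exists with probability $g_t/t$. By (2), it serves position $t$ with probability $g_t/(2\tau)$.

**$A_3$** runs standard steps for $t>\tau$ with $M_t=M(S_t)$, $h_t=1/t$ and $\gamma_t=1$. Its acceptance probabilities are $\tau/(t-1)$, so its ratio is at least $1/e$. It serves position $t$ with probability $\tau\rho_t/(t-1)$, where $\rho_t=\Pr[M(S_t)\text{ covers }v_t]$.

Deleting $v_1$ and applying Lemma 2 shows that $\rho_t$ is nonincreasing. Greedy's matching is maximal, so
$$\rho_{\tau+1}\le\rho_\tau=\frac{\mathbb E|M(S_\tau)|}\tau\le\frac{2g_\tau}\tau.$$

Run $A_1$, $A_2$ or $A_3$ with probabilities $2/7$, $4/7$ and $1/7$. The ratio is at least $1/(7e)$. For $t\le\tau$,
$$s_t=\frac2{7\tau}\big[(\tau-t)\Delta_t+g_t\big].$$
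From $t$ to $t+1$ the bracket changes by $(\tau-t)(\Delta_{t+1}-\Delta_t)\le0$. For $t>\tau$, the probability $s_t=\tau\rho_t/(7(t-1))$ is also nonincreasing. Finally,
$$s_{\tau+1}=\frac{\rho_{\tau+1}}7\le\frac{2g_\tau}{7\tau}=s_\tau.$$
So the whole profile is nonincreasing. ∎

## References

- [ABH+26] H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, S. Singla. As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.
- [BJS14] N. Buchbinder, K. Jain, M. Singh. Secretary problems via linear programming. *Mathematics of Operations Research* 39(1), 2014.
- [CDFS19] J. Correa, P. Dütting, F. Fischer, K. Schewior. Prophet inequalities for i.i.d. random variables from an unknown distribution. EC 2019.
- [CG26] A. Chakraborty, V. Gupta. Arrival-time incentive compatibility in random order online bipartite matching. arXiv:2609.36311, 2026.
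- [EFGT22] T. Ezra, M. Feldman, N. Gravin, Z. G. Tang. General graphs are easier than bipartite graphs: tight bounds for secretary matching. EC 2022.
- [Hub16] M. Huber. Nearly optimal Bernoulli factories for linear functions. *Combinatorics, Probability and Computing* 25(4), 2016.
- [KRTV13] T. Kesselheim, K. Radke, A. Tönnis, B. Vöcking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. ESA 2013.
- [MSM85] S. Moran, M. Snir, U. Manber. Applications of Ramsey's theorem to decision tree complexity. *Journal of the ACM* 32(4), 1985.
- [Ste81] T. J. Stewart. The secretary problem with an unknown number of options. *Operations Research* 29(1), 1981.
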